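\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Bilinear Hilbert transform along two polynomials]{A sharp logarithmic bound for the bilinear Hilbert transform along two polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_{P,Q}(f,g)(x)=\mathrm{p.v.}\int f(x-P(t))g(x-Q(t))\frac{dt}{t}$, and let $1<p,q,r<\infty$ with $\frac1r=\frac1p+\frac1q$. We show that the largest $L^p\times L^q\to L^r$ norm of $B_{P,Q}$, over all real polynomials of degree at most $D$, is comparable to $\log D$. Nothing is assumed about the coefficients or about the leading and trailing degrees. For the associated maximal function the answer is $(\log D)^{1/r}$. When $r\le1$, both suprema are infinite.
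\end{abstract}

\maketitle

\section{Introduction}

The Hilbert transform along a real polynomial $P$ is
\[
\mathcal H_Pf(x):=\mathrm{p.v.}\int_\R f(x-P(t))\frac{dt}{t}.
\]
Stein and Wainger \cite{SW} bounded its multiplier by a constant depending only on the degree of $P$. Parissis \cite{P} found the true size of this constant:
\begin{equation}\label{parissis}
\sup_{\deg P\le D}\left|\mathrm{p.v.}\int_\R e^{iP(t)}\frac{dt}{t}\right|\simeq\log D,\qquad D\ge2.
\end{equation}

This article establishes the same growth for the bilinear operator
\[
B_{P,Q}(f,g)(x):=\mathrm{p.v.}\int_\R f(x-P(t))g(x-Q(t))\frac{dt}{t},\qquad f,g\in\mathcal S(\R).
\]
For linear $P$ and $Q$ this is the bilinear Hilbert transform of Lacey and Thiele \cite{LT97,LT99}; for bounds uniform in the slopes, see \cite{GL,UW,AG}. The curved theory began with Li's work \cite{Li} on $(t,t^d)$. Li and Xiao \cite{LX} obtained bounds independent of the coefficients when $P(t)=t$ and $Q$ has no linear term. Dong \cite{D} treated pairs whose leading degrees differ and whose trailing degrees (those of the lowest nonconstant terms) also differ. The range there is $r>\frac d{d+1}$, where $d$ bounds the multiplicities of the nonzero real roots of $P'-Q'$. Dong's constant depends on the coefficients, and it is conjectured in \cite{D} that this dependence can be removed. Gaitan and Lie \cite{GaL} and Lie \cite{Lie} treated the curves $(t,at+bt^\alpha)$, where linear and curved behavior meet. We know of no earlier work that determines how the norm grows with the degree.

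\begin{theorem}\label{main}
Let $1<p,q<\infty$, $\frac1r=\frac1p+\frac1q$ and $D\ge2$. If $r>1$, then
\[
c_{p,q}\log D\le\sup_{\deg P,\,\deg Q\le D}\|B_{P,Q}\|_{L^p\times L^q\to L^r}\le C_{p,q}\log D,
\]
the supremum being over all real polynomials. If $r\le1$, the supremum is infinite.
\end{theorem}

Remarks.
1. For $r>1$ this removes both degree hypotheses from the main theorem of \cite{D} and replaces its constant by the optimal one.

2. For $D\ge5$ the lower bounds persist among pairs satisfying the hypotheses of \cite{D}, even if $P'-Q'$ has no real root. So the conjecture in \cite{D} is true for $r>1$ and false for $r\le1$. We do not determine the exponents $r\le1$ allowed for an individual pair.

3. Our one input from time-frequency analysis is a uniform bound for multipliers singular along a line, Theorem \ref{line} below. In the full range it is taken from a preprint of Di Plinio \cite{DP}. When $p,q,r'>2$, the earlier theorem of Muscalu, Tao and Thiele \cite{MTT2} suffices.

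4. A polynomial curve of high degree can follow $e^{P}+e^{Q}=2$ extremely closely. Along this curve the operator has the modulation symmetry $e^{i\la e^{-x}}$, so ordinary curvature gives no decay. We therefore compare $(P,Q)$ with exponential curves as well as with lines. An exponential change of variable was used for $(t,at+bt^2)$ in \cite{Lie}.

The preparatory steps of the proof also settle the question for
\[
\mathcal M_{P,Q}(f,g)(x):=\sup_{s>0}\frac1{2s}\int_{-s}^s|f(x-P(t))g(x-Q(t))|\,dt.
\]

\begin{theorem}\label{maximal}
Theorem \ref{main} holds for $\mathcal M_{P,Q}$, with $(\log D)^{1/r}$ in place of $\log D$.
\end{theorem}

Section \ref{s2} reduces the upper bound to a curved estimate and a flat estimate. Section \ref{s3} proves the lower bound for the curvature on which this division rests. The curved estimate is proved in Section \ref{s4} and the flat one in Section \ref{s5}. Section \ref{s6} contains the examples and the proof of Theorem \ref{maximal}.

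We write $L=\log D$, and we may assume that $D$ is large. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ never depend on $P$, $Q$ or $D$. A \emph{H\"older triple} consists of three exponents in $(1,\infty)$ whose reciprocals sum to $1$. Sets of parameters $t$ and of radii $R$ are measured by $dt/|t|$ and $dR/R$, and \emph{slope} means derivative in $\log R$. A \emph{scale} is a set $E_j=\{e^j\le|t|<e^{j+1}\}$. For entire $F=\sum a_jz^j$ put
\[
\dot F=zF'(z),\qquad\ell_F=\dot F/F,\qquad\|F\|_R=\sum|a_j|R^j.
\]
If $F(0)=0$, then $\|F\|_R/R$ is nondecreasing. The Hardy--Littlewood maximal operator is $M$, and $M_sf=(M|f|^s)^{1/s}$. The Mikhlin norm of $m$ is $\max_{j\le N}\sup_\zeta|\zeta^jm^{(j)}(\zeta)|$, with $N$ large in terms of the exponents. Standard Calder\'on--Zygmund and Littlewood--Paley theory is used as in \cite{St}.

\section{Decomposition and reduction}\label{s2}

Fix $0<t_-<t_+$. From now on $t_-<|t|<t_+$. After changing the signs of $P$ and $Q$, put
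\[
\La_t(f,g,h)=\int f(x+P(t))g(x+Q(t))h(x)\,dx,\qquad\La=\int\La_t\frac{dt}t.
\]
By duality and Fatou's lemma, it suffices to prove $|\La(f,g,h)|\lesssim L$ for every H\"older triple $(p,q,r')$, when $\|f\|_p=\|g\|_q=\|h\|_{r'}=1$. We may assume that $\hat f,\hat g,\hat h\in C_c^\infty(\R\setminus\{0\})$ and $P(0)=Q(0)=0$. Since the integral is truncated, a small perturbation lets us assume that $P$ and $Q$ are linearly independent.

Let $S_\la$, $\la\in2^{\mathbb Z}$, be smooth low-pass projections, and let $\Delta_\la=S_\la-S_{\la/2}$. Decompose all three functions. The two largest frequencies must be comparable, and we sum over the smallest. The substitutions $x\to x-P(t)$ and $x\to x-Q(t)$ permute the functions and preserve our hypotheses. So it is enough to bound a finite sum
\begin{equation}\label{bony}
\sum_\la\La(f_\la,g_\la,h_\la),\qquad f_\la=S_{c_1\la}f,\quad g_\la=\Delta_\la g,\quad h_\la=\Delta_{c_2\la}h,
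\end{equation}
with $c_1,c_2\simeq1$. We shall use that
\begin{equation}\label{shift}
|g_\la(x+a)-g_\la(x)|\lesssim\la|a|\,Mg_\la(x)\qquad\text{if }\la|a|\lesssim1.
\end{equation}

We first discard the parameters at which a polynomial fails to resemble a monomial, in the spirit of the Wiman--Valiron method \cite{Ha}. Let $F\ne0$ be a polynomial with $F(0)=0$ and nonzero roots $z_i$, repeated by multiplicity. Let $k_F(R)\ge1$ count all its roots in $|z|\le R$, let $\log T_F(R)$ be the mean of $\log|F|$ on $|z|=R$, and put
\[
n_F(R)=\sum_i\min(R/|z_i|,|z_i|/R).
\]
By Jensen's formula $\log T_F$ has slope $k_F$. On $|z|=R$,
\begin{equation}\label{factor}
|F(z)|=T_F(R)\prod_i|1-\zeta_i|,\qquad T_F(R)\le\|F\|_R\le e^{n_F(R)}T_F(R),
\end{equation}
where $\zeta_i=z_i/z$ if $|z_i|\le R$, and $\zeta_i=z/z_i$ otherwise. When $R$ changes by a bounded factor, so does $n_F$, and $k_F$ changes by $O(n_F)$.

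Fix a small absolute constant $\epsilon>0$. Fix also $\theta\in(0,\frac12]$, which will be chosen in Section \ref{s5} in terms of $p,q$.

\begin{definition*}
A real $t\ne0$ is \textbf{regular} for $F$ if, with $k=k_F(|t|)$ and $n=n_F(|t|)$,
\[
n\le\epsilon^2k,\qquad\big|\log|F(t)|-\log T_F(|t|)\big|\le k(n/k)^{1-\theta},
\]
and $|\ell_F(te^w)-k|\le\epsilon k$ for all complex $|w|\le4/k$.
\end{definition*}

At a regular point, \eqref{factor} and Cauchy's estimate give
\begin{equation}\label{reg}
|F(t)|\ge\max\big(e^{-2\epsilon k}\|F\|_{|t|},\ \|F\|_{|t|/e}\big),\qquad|\dot\ell_F(t)|\le\epsilon k^2.
\end{equation}

\begin{lemma}\label{regular}
Let $R_0\ge0$. The integral $\int_{R_0}^\infty\min(1,n_F/k_F)\frac{dR}R$ and the measure of the set of irregular $t$ with $|t|>R_0$ are both $\lesssim1+\log(\deg F/k_F(R_0))$.
\end{lemma}

\begin{proof}
Write $n=n_{\rm in}+n_{\rm out}$ according to whether $|z_i|\le R$. The continuous function $\tilde k=k+n_{\rm out}$ increases to $\deg F$ and has slope $n_{\rm out}$. Since $\min(1,n/k)\le2n/\tilde k$, the integral is at most
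\[
2\log\frac{\deg F}{k(R_0)}+2\sum_i\frac1{k(\max(R_0,|z_i|))}\lesssim1+\log\frac{\deg F}{k(R_0)}.
\]

It remains to show that the irregular part of $\pm[R,eR]$ has measure $\lesssim\min(1,n/k)$. We may take $R=1$ and assume that $n/k$ is as small as we like. By \eqref{factor} and Minkowski's inequality, $\log|F|-\log T_F$ has $L^{1/\theta}$ norm $O(n)$ on this interval. So the second condition holds off a set of measure $O(n/k)$.

For $e^{-4}\le|z|\le e^5$ we have
\[
\ell_F(z)=k+O(n)+z\sum{}'(z-z_i)^{-1},
\]
the sum being over the $O(n)$ roots with $e^{-6}\le|z_i|\le e^7$. On $\R$, the imaginary part of this sum has $L^1$ norm $O(n)$, and its real part is the Hilbert transform of a measure of mass $O(n)$. By the weak $(1,1)$ inequality, the sum is at most $\delta k$ in modulus off a set of measure $O_\delta(n/k)$. Delete the points within $C/k$ of these roots. On what remains, $\sum'|t-z_i|^{-2}$ has integral $O(nk)$, so it is at most $\delta k^2$ off another such set. At a surviving point $t$, the sum is $O(\delta k)$ throughout $\{te^w:|w|\le4/k\}$. Take $\delta$ small.
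\end{proof}

Next we introduce the relevant curvature. Put
\[
X=\dot P,\qquad Y=\dot Q,\qquad V=X-Y,\qquad\fc=\frac{\ell_Y-\ell_X}{V},\qquad\rho=|XY\dot\fc|.
\]
Then $\dot\fc=Z/(XYV)^2$, where $Z$ is a polynomial of degree at most $5D$ with $Z(0)=0$. Since $\fc\to0$ at infinity and $Y/X$ is not constant, $Z\ne0$.

Let $\phi_c(s)=(e^{cs}-1)/c$, with $\phi_0(s)=s$. We compare $(P,Q)$ with the curves $\phi_c(Q)=\alpha\phi_c(P)$, for real $\alpha,c$, by means of
\[
H=H_{\alpha,c}:=Ye^{c(Q-P)}-\alpha X,\qquad\Phi_c:=\frac YXe^{c(Q-P)}=\alpha+\frac HX.
\]
Direct differentiation gives
\begin{equation}\label{ident}
z\frac d{dz}\big(\phi_c(Q)-\alpha\phi_c(P)\big)=e^{cP}H,\qquad(\fc-c)V=\ell_{\Phi_c}=\frac{\dot H-H\ell_X}{\alpha X+H}.
\end{equation}
In particular $H\ne0$. Call $(\alpha,c)$ \emph{admissible at $R$} if $|c|\|P-Q\|_R\le1$, and let $\fd(R)$ be the minimum of $\|H_{\alpha,c}\|_R$ over admissible pairs. Then $0<\fd(R)\le\|Y\|_R$, and $\fd(R)/R$ is nondecreasing.

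The following lemma is proved in Section \ref{s3}. The absolute constant $C_0$ in it is the one from Lemma \ref{nonres}.

\begin{lemma}\label{curv}
There are a constant $A$ and an even set $G$, whose complement has measure $O(L)$, with the following properties. Every $t\in G$ is regular for $P,Q,P-Q,X,Y,V,Z$. If $t\in G$ and $C_0^{-1}\le|V(t)/X(t)|\le C_0$, then
\[
\rho(t)\gtrsim\fd(|t|/A).
\]
\end{lemma}

We may assume that $G$ stays at logarithmic distance $2$ from $\pm t_-$ and $\pm t_+$. We use two families of cutoffs. Each sums to $1$ on $G$ and to at most $1$ elsewhere.

\emph{Short pieces.} Take a smooth partition of unity by bumps $\chi_I$ adapted to intervals $I$ of logarithmic length $\tau=D^{-2}$. Keep those for which $I$ meets $G$, and fix $t_I\in I\cap G$. For each of the seven polynomials, regularity gives
\begin{equation}\label{short}
F(t_Ie^{\tau v})=F(t_I)(1+O(1/D))\qquad\text{for complex }|v|\le10.
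\end{equation}
Write $\La_I=\int\La_t\,\chi_I\frac{dt}t$.

\emph{Long pieces.} Take a smooth partition of unity in $\log|t|$ at unit scale, and split the bump at $j$ into bumps of width $1/(2k_P(e^j))$. Keep the even functions $\chi_U$ so obtained whose supports meet $G$, and fix a positive $t_U\in G$ in each support.

\begin{lemma}\label{positive}
Let $\omega_\la\ge0$, and let $f_\la,g_\la,h_\la$ be arbitrary. Put $f^*=\sup|f_\la|$, $g^*=(\sum|g_\la|^2)^{1/2}$ and $h^*=(\sum|h_\la|^2)^{1/2}$. For every H\"older triple,
\begin{multline*}
\sum_\la\int\omega_\la(t)\La_t(|f_\la|,|g_\la|,|h_\la|)\frac{dt}{|t|}\\
\lesssim\Big(L\sup_{\la,t}\omega_\la+\sup_\la\sum_j\sup_{G\cap E_j}\omega_\la\Big)\|f^*\|_p\|g^*\|_q\|h^*\|_{r'}.
\end{multline*}
\end{lemma}

\begin{proof}
Off $G$, use H\"older's inequality for each $t$.

Let $F$ be one of $\pm P,\pm Q,\pm(P-Q)$. On $G\cap E_j$ the number $k=k_F$ is essentially constant. Cover this set by $O(k)$ intervals $\{te^w:|w|\le1/k\}$ centered at regular points. On each, $|F|\simeq|F(t)|$ and $|\dot F|\simeq k|F(t)|$, so the integral of $|u(x+F)|$ over it is $\lesssim Mu(x)/k$. Hence, for conjugate exponents $s<p$ and $s'<q$,
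\begin{equation}\label{ptwise}
\int_{G\cap E_j}f^*(x+P(t))g^*(x+Q(t))\frac{dt}{|t|}\lesssim M_sf^*(x)M_{s'}g^*(x).
\end{equation}
Now use $|g_\la||h_\la|\le g^*\frac{|h_\la|^2}{h^*}+\frac{|g_\la|^2}{g^*}h^*$, with each function at its own argument. The first term is handled by \eqref{ptwise} and $\sum|h_\la|^2/h^*=h^*$. The second is the same after $x\to x-Q(t)$.
\end{proof}

Call a contribution \emph{negligible} if it is $O(L)$. By this lemma, a bounded cutoff in $t$ can be changed at negligible cost off $G$ and, for each $\la$, on $O(L)$ scales.

\begin{lemma}\label{mikhlin}
Let $\mathcal U$ be a set of long pieces on whose supports $|cP|\le1$. Suppose that $((1+n_P)/k_P)^{1-\theta}\le\beta\le2$ at every $t_U$, $U\in\mathcal U$. Then
\[
m(\zeta)=\sum_{U\in\mathcal U}\int e^{i\zeta\phi_c(P(t))}\chi_U(t)\frac{dt}t
\]
has Mikhlin norm $O(\beta)$.
\end{lemma}

\begin{proof}
Put $k=k_P(t_U)$ and $s_\pm=|P(\pm t_U)|$. By regularity we can use $\phi_c(P)$ as the variable on each half of the support. The term $U$ becomes
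\[
k^{-1}\big(\Psi_+(s_+\zeta)-\Psi_-(s_-\zeta)\big),
\]
where $\Psi_\pm$ lie in a bounded subset of $\mathcal S$. Since $\chi_U$ is even, $\Psi_+(0)=\Psi_-(0)$.

Choose $R$ with $T_P(R)|\zeta|=1$, and let $v=\log(t_U/R)$. The number $\log(T_P(t_U)|\zeta|)$ has the sign of $v$, and its modulus is at least $\max(|v|,\frac k2\min(|v|,1))$. It differs from $\log|s_\pm\zeta|$ by at most $k\min(\beta,\epsilon)$. Also $k\ge1/\beta$. So if $|v|\ge4\beta$, the term $U$ and its derivatives under $\zeta\partial_\zeta$ are
\[
\lesssim k^{-1}\exp\Big(-\frac{|v|}4-\frac{\min(|v|,1)}{8\beta}\Big).
\]
The pieces have width $\simeq1/k\le\beta$ and bounded overlap, so these terms sum to $O(\beta)$. The terms with $|v|<4\beta$ also sum to $O(\beta)$.
\end{proof}

For each $\la$ define two radii $R_1\le R_2<\infty$ by
\[
\la\|Y\|_{R_1}=1,\qquad R_2=\sup\{R:\la\fd(R)\le1\}.
\]
Then
\begin{equation}\label{growth}
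\la|Y(t)|\ge\frac{|t|}{eR_1}\quad(t\in G,\ |t|\ge eR_1),\qquad\la\fd(R)\ge\frac R{R_2}\quad(R>R_2).
\end{equation}

The range $|t|\le R_1$ is negligible. Indeed, there $\la|Q(t)|\le|t|/R_1$. By \eqref{shift} and Lemma \ref{positive}, we may replace $g_\la(x+Q(t))$ by $g_\la(x)$. What remains is at most $C\int g^*h^*M(\mathcal H^*f)$, where
\[
\mathcal H^*f(x)=\sup_R\Big|\int_{|t|<R}f(x+P(t))\frac{dt}t\Big|.
\]
We claim that $\|\mathcal H^*f\|_p\lesssim L$. By Minkowski's inequality we may insert the cutoff $\sum_U\chi_U$. The image under $P$ of $\sum_U\chi_U\,dt/t$ is a Calder\'on--Zygmund kernel with constants $O(1)$, by Lemma \ref{mikhlin}. By regularity, the conditions $|t|<R$ and $|P(t)|<T_P(R)$ differ only on pieces with $t_U\simeq R$. These contribute $O(Mf)$, as in the proof of \eqref{ptwise}. The claim follows from the bound for maximal truncations of Calder\'on--Zygmund operators.

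Let $\Omega=D^{C_*}$, where $C_*\ge10$ is an absolute constant fixed in Section \ref{s4}. The ranges $R_1<|t|<\Omega R_1$ and $R_2/\Omega<|t|<\Omega R_2$ meet only $O(L)$ scales. So \eqref{bony} is negligible once we prove the next two propositions.

\begin{proposition}\label{curved}
The sum of $\La_I(f_\la,g_\la,h_\la)$ over $(\la,I)$ with $|t_I|\ge\Omega R_2$ is $O(L)$.
\end{proposition}

\begin{proposition}\label{flat}
The sum of $\La_I(f_\la,g_\la,h_\la)$ over $(\la,I)$ with $\Omega R_1\le|t_I|\le R_2/\Omega$ is $O(L)$.
\end{proposition}

Both proofs begin by removing the nonstationary terms. Let $\Pi_\mu$ be a smooth Littlewood--Paley projection whose symbol is $1$ for $C_1^{-1}\le|\xi|/\mu\le C_1$.

\begin{lemma}\label{nonres}
For large absolute $C_0,C_1$, the following terms are negligible when summed over any set of pairs $(\la,I)$ with $|t_I|\ge\Omega R_1$:
\begin{enumerate}
\item[(a)] $\La_I(f_\la,g_\la,h_\la)$, if $|V/X|(t_I)\notin[2/C_0,C_0/2]$;
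\item[(b)] $\La_I((1-\Pi_\mu)f_\la,g_\la,h_\la)$, if $\mu=\mu(\la,I)$ is within a factor $2$ of $\la|Y/X|(t_I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=\tau\max(|X(t_I)|,|Y(t_I)|)$ and $b=\tau|Y(t_I)|$. By \eqref{growth}, $\la b\gtrsim\tau|t_I|/R_1\ge1$. The frequencies $\xi,\eta$ of the first two functions satisfy $|\xi|\lesssim\la$ and $|\eta|\simeq|\xi+\eta|\simeq\la$. In both cases
\[
\tau|\xi X+\eta Y|\gtrsim|a\xi|+|b\eta|\qquad\text{on }I.
\]
For (a) with $V/X$ small, write $\xi X+\eta Y=(\xi+\eta)Y+\xi V$. In the other situations one of $|\xi X|$, $|\eta Y|$ is at least twice the other.

Insert smooth cutoffs expressing the frequency restrictions. Their derivatives in $(a\xi,b\eta)$ are bounded. Integrate by parts repeatedly in $t$, using \eqref{short}. Apart from the factor $e^{i(\xi P(t_I)+\eta Q(t_I))}$, the symbol is $\tau/(\la b)$ times a function of $(a\xi,b\eta)$ in a bounded subset of $\mathcal S(\R^2)$. Hence the term is
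\[
\lesssim\int_I\frac{R_1}{\tau|t|}\La_t(Mf_\la,Mg_\la,|h_\la|)\frac{dt}{|t|}.
\]
Apply Lemma \ref{positive}.
\end{proof}

Finally, call a component of $\{R:n_F(R)\le\epsilon^2\text{ for }F=P,X,Y,V\}$ a \emph{gap}. Each $n_F$ is at least $1$ at the modulus of a nonzero root, and is convex in $\log R$ between such moduli. So the integer $k_P+k_X+k_Y+k_V\le4D$ is constant on each gap and takes different values on different gaps. Since $\int n_F\,dR/R\le2D$, only $O(D)$ scales contain radii outside the gaps. If $|z|$ is within a factor $e^2$ of a gap, these four polynomials satisfy
\begin{equation}\label{gap}
F(z)=b_Fz^{k_F}(1+O(\epsilon^2)),\qquad\ell_F=k_F+O(\epsilon^2),\qquad\dot\ell_F=O(\epsilon^2),
\end{equation}
with $b_F$ and $k_F$ depending only on the gap.

\section{Degree doubling method}\label{s3}

We prove Lemma \ref{curv}. As in \cite{P}, the factor $L$ counts the number of times a degree can double. Let $G_0$ be the set where both $t$ and $-t$ are regular for the seven polynomials. Its complement has measure $O(L)$ by Lemma \ref{regular}.

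The slope $N_H(R)=\|\dot H\|_R/\|H\|_R$ of $\log\|H\|_R$ is nondecreasing and at least $1$. Put
\[
\kappa(R)=\min\big(D,\ \inf\{N_{H_{\alpha,c}}(R):(\alpha,c)\text{ admissible at }R\}\big).
\]
The functions $\kappa,k_X,k_Y,k_V$ are nondecreasing, with values in $[1,D]$. Up to measure $O(L)$, the range of radii is therefore a union of $O(L)$ intervals $J=[R',R'']$ on which each varies by a factor at most $1.1$. It suffices to remove a set of measure $O(1)$ from each $J$, and then to symmetrize.

First remove the radii within a large constant logarithmic distance of the endpoints. Put $K=\max_J(k_X+k_Y+k_V)$. Consider $t\in G_0$ with $|t|\in J$ and $|V(t)|\simeq|X(t)|$.

Suppose $k_V/k_X\notin[\frac12,2]$ somewhere on $J$. Then $\log(T_V/T_X)$ is monotone on $J$, with slope of size $\simeq k_V+k_X$, and it differs from $\log|V(t)/X(t)|$ by $O(k_V+k_X)$. The points under consideration then have measure $O(1)$. So assume that $\frac12\le k_V/k_X\le2$ on $J$.

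\emph{Step 1: a bound with a loss.} Let $F\in\{X,Y,V\}$. For $R\le|t|$ we have $n_F(R)\le k_F(|t|)+n_F(|t|)$, so
\begin{equation}\label{shrink}
\|F\|_R\le e^{2K}(R/|t|)^{k_F(R)}\|F\|_{|t|}.
\end{equation}
The average of $-\sum_i\log(1-|\zeta_i|)$ over $R\in[|t|/6,|t|/3]$ is $O(n_F(|t|))$. By \eqref{factor}, there is a circle $|z|=R$ in this range on which $|F|\ge e^{-CK}\|F\|_{|t|}$ for all three $F$. On it $|Z|\le|Z(t)|$ by \eqref{reg}, so $\rho\le e^{CK}\rho(t)$.

Take the real numbers $c=\fc(R)$ and $\alpha=\Phi_c(R)$. Integrate $\dot\fc$ along the circle, and use \eqref{ident} and $\|V\|_{|t|}\lesssim e^K\|X\|_{|t|}$. This gives, on the circle,
\[
|\ell_{\Phi_c}|\le w:=e^{CK}\rho(t)/\|Y\|_{|t|}.
\]
If $w\ge\frac1{10}$, then
\begin{equation}\label{large}
\fd(|t|)\le\|Y\|_{|t|}\le e^{CK}\rho(t).
\end{equation}

If $w<\frac1{10}$, then $|\log(\Phi_c/\alpha)|\le\pi w$ on the circle. The argument principle gives $k_X(R)=k_Y(R)$, so $k_V\simeq K$. Taking the mean of $\log|\Phi_c|$ gives $|\alpha|\simeq T_Y(R)/T_X(R)$. Hence, on the circle,
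\[
|H_{\alpha,c}|=|X||\Phi_c-\alpha|\le e^{CK}\rho(t),\qquad|cV|=|\ell_Y-\ell_X-\ell_{\Phi_c}|\le e^{CK}.
\]
Thus $|c|\|V\|_{|t|}\le e^{CK}$. By \eqref{shrink} and $\|P-Q\|_R\le\|V\|_R$, the pair $(\alpha,c)$ is admissible at $|t|/A_1$ for a constant $A_1\ge12$. In both cases we obtain
\begin{equation}\label{loss}
\fd(|t|/A_1)\le e^{CK}\rho(t).
\end{equation}

\emph{Step 2: rapid growth absorbs the loss.} If $k_Y>2k_X$ somewhere on $J$, then $k_Y\ne k_X$ and $k_Y\simeq K$ throughout $J$. So \eqref{large} holds, and \eqref{shrink} gives $\fd(|t|/A)\le\|Y\|_{|t|/A}\le\rho(t)$ for large $A$.

We may now assume $K\simeq k_X$. If $\kappa\ge\epsilon k_X$ somewhere on $J$, then $\kappa\gtrsim\epsilon K$ throughout $J$. A minimizing pair at one radius is admissible at all smaller radii, so
\[
\fd(|t|/A)\le(A_1/A)^{\epsilon K/C}\,\fd(|t|/A_1).
\]
With \eqref{loss}, this again gives the result for large $A$.

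\emph{Step 3: slow growth.} Finally let $\kappa<\epsilon k_X$ on $J$, and put $\kappa_0=\kappa(R')$. Choose $(\alpha,c)$ admissible at $R''$ with $N_H(R'')\le2\kappa_0$. Then $\kappa_0\le N_H\le2\kappa_0$ on $J$.

Let $\tilde H$ be the Taylor polynomial of $H$ of order $N=\lceil8\kappa_0\rceil$. If $R=e^{-a}R''\in J$ with $a\ge2$, then
\begin{equation}\label{taylor}
\|H-\tilde H\|_{eR}\le e^{N(1-a)+2\kappa_0a}\|H\|_R\le e^{-N/2}\|H\|_R.
\end{equation}
So $\log T_{\tilde H}=\log\|H\|_R+O(N)$ for these $R$. Comparing slopes gives $k_{\tilde H}(CR')\ge\kappa_0/2$. By Lemma \ref{regular}, after removing measure $O(1)$ we may assume that $t$ is regular for $\tilde H$. Then \eqref{reg} and \eqref{taylor} give, at $t$,
\[
|H|\simeq|\tilde H|\gtrsim\fd(|t|/e),\qquad|\ell_H|\lesssim\epsilon K,\qquad|\dot\ell_H|\lesssim\epsilon K^2.
\]
Moreover $\log|H/X|$ differs by $O(K)$ from $\log\|H\|_{|t|}-\log T_X(|t|)$, whose slope is at most $-k_X/2$. After removing measure $O(1)$ once more, either $|H|\le\frac14|\alpha X|$ or $|H|\ge8|\alpha X|$.

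Put $u=H/(\alpha X+H)$ and $b=\ell_H-\ell_X$. Then $|u|\le\frac13$ or $|1-u|\le\frac17$. By \eqref{ident}, $\fc=c+ub/V$. Since $\dot u=u(1-u)b$,
\[
\dot\fc=\frac uV\big[(1-u)b^2+\dot b-b\ell_V\big].
\]
The bracket equals $k_X((1-u)k_X+k_V)+O(\epsilon K^2)$. As $k_V\ge k_X/2$, it is $\gtrsim K^2$ when $\epsilon$ is small. Also
\[
|XYu/V|=|X/V|\,|H|\,e^{c(P-Q)}\simeq|H|.
\]
Hence $\rho(t)\gtrsim|H(t)|\gtrsim\fd(|t|/e)$. This proves Lemma \ref{curv}.

\section{$TT^*$ method}\label{s4}

We prove Proposition \ref{curved}. The next lemma belongs to the family of smoothing inequalities that began with Bourgain \cite{B}; see also \cite{Li,HL}. Christ \cite{C} identified web curvature as the relevant hypothesis. We need a version that is uniform in the slope and in the size of this curvature. The passage to four variables is familiar from work on expanding polynomials, such as \cite{T}.

\begin{lemma}\label{smooth}
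Suppose $|V(t_I)|\simeq|X(t_I)|$ and $|\eta|\simeq\la$ on the support of $\hat g$. With $\Theta=\tau^3\la\rho(t_I)$,
\[
|\La_I(f,g,h)|\lesssim\Theta^{-1/16}\|f\|_2\|g\|_\infty\|h\|_2.
\]
\end{lemma}

\begin{proof}
We may assume $\Theta\ge1$ and $\|g\|_\infty=1$. Let $a=\tau|X(t_I)|$, and define $s$ and $\gamma$ by $P(t)-P(t_I)=as$ and $Q(t)-Q(t_I)=a\gamma(s)$. After translating and rescaling, it suffices to bound the $L^2$ norm of the operator with kernel
\[
g(z(x,y))\chi(y-x),\qquad z(x,y)=x+\gamma(y-x).
\]
Here $\chi$ is a normalized bump, and $g$ now has frequency $\simeq a\la$.

Put $\sigma=\gamma'/(1-\gamma')=Y/V$ and $\varphi=\log|\sigma|$. Since $\ell_Y-\ell_V=X\fc$, we have $\varphi'=a\fc$ and $\varphi''=a^2\dot\fc/X$. Let $\beta$ and $\kappa$ be the values of $|\sigma|$ and $|\varphi''|$ at $s=0$. By \eqref{short}, the functions $1-\gamma'$, $\sigma/\beta$ and $\varphi''/\kappa$ have modulus $\simeq1$ and bounded derivatives. Furthermore $\beta,\kappa\lesssim1$ and $a\la\beta\kappa\simeq\Theta$.

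The kernel is supported near the diagonal, so we may localize $x$ smoothly to a unit interval. The fourth power of the norm of the resulting operator $T$ is at most
\[
\|TT^*\|_{HS}^2=\int g(z_{00})\overline{g(z_{10})}\,\overline{g(z_{01})}g(z_{11})\,\Psi\,dx_0\,dx_1\,dy_0\,dy_1,
\]
where $z_{ij}=z(x_i,y_j)$ and $\Psi$ is a normalized bump. Write $\sigma_{ij}=\sigma(y_j-x_i)$. Since $z_y=\sigma z_x$, the vector field
\[
W=\partial_{y_0}-\sigma_{00}\partial_{x_0}-\sigma_{10}\partial_{x_1}+\frac{\sigma_{00}}{\sigma_{01}}\partial_{y_1}
\]
annihilates $z_{00}$, $z_{10}$ and $z_{01}$. Its coefficients are bounded in $C^1$. Also
\[
Wz_{11}=z_x(x_1,y_1)\sigma_{10}(e^\Delta-1),\qquad\Delta=-\int_{x_0}^{x_1}\!\!\int_{y_0}^{y_1}\varphi''(y-x)\,dy\,dx.
\]
Thus $Wz_{11}=\beta\kappa(x_1-x_0)(y_1-y_0)b$, with $|b|\simeq1$ and $|\nabla b|\lesssim1$.

Restrict smoothly to $|x_1-x_0|,|y_1-y_0|\ge\delta$, at a cost $O(\delta)$. Write $g=\tilde g'$ with $\|\tilde g\|_\infty\lesssim1/(a\la)$. Then $g(z_{11})=W[\tilde g(z_{11})]/Wz_{11}$, and one integration by parts gives the bound $O(\delta^{-3}\Theta^{-1})$. Take $\delta=\Theta^{-1/4}$.
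\end{proof}

By Lemma \ref{nonres}, we need only keep the pieces with $C_0^{-1}\le|V/X|(t_I)\le C_0$. We may also replace $f_\la$ by $\Pi_\mu f_\la$, where $\mu$ is the power of $2$ logarithmically nearest to $\la|Y/X|(t_I)$. Let $\La^m$ be the sum of the resulting terms with $e^m\le|t_I|/R_2(\la)<e^{m+1}$. Regard it as a trilinear form in $(f,g,h)$. By Lemma \ref{positive}, its norm is $O(L)$ at every H\"older triple. We claim that, for an absolute $C$,
\begin{equation}\label{decay}
|\La^m(f,g,h)|\lesssim D^Ce^{-m/16}\|f\|_2\|g\|_\infty\|h\|_2.
\end{equation}

By Lemma \ref{smooth}, each term is $\lesssim\Theta^{-1/16}\|\Pi_\mu f\|_2\|g\|_\infty\|h_\la\|_2$. Lemma \ref{curv} and \eqref{growth} give $\la\rho(t_I)\gtrsim e^m$. By Schur's test and Plancherel's theorem, it suffices to show that
\[
\sum(\la\rho(t_I))^{-1/16}\lesssim D^Ce^{-m/16}
\]
when $\la$ is fixed, and also when $\mu$ is fixed.

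For fixed $\la$ there are only $O(D^2)$ pieces. Now fix $\mu$. Each piece occurs with $O(1)$ values of $\la$, and only $O(D^3)$ pieces have $|t_I|$ outside the gaps. Consider one of the $O(D)$ gaps.

If $k_X=k_Y$ there, then $|Y/X|$ is essentially constant. So there are $O(1)$ values of $\la$, and $O(D^2)$ terms.

If $k_X\ne k_Y$, then \eqref{gap} and
\[
V\dot\fc=\dot\ell_Y-\dot\ell_X-(\ell_Y-\ell_X)\ell_V
\]
give $1\lesssim|V\dot\fc|\lesssim D^2$. Therefore
\[
\mu|X(t_I)|\lesssim\la\rho(t_I)\lesssim D^2\mu|X(t_I)|.
\]
Since $|X(t)|\simeq|b_X||t|^{k_X}$, the sum is dominated by a geometric series, with total $O(D^Ce^{-m/16})$. This proves \eqref{decay}.

Interpolating \eqref{decay} with a suitable H\"older triple bounds the norm of $\La^m$ at $(p,q,r')$ by $O(L(D^Ce^{-m/16})^\vartheta)$, with $\vartheta>0$. Choose $C_*\ge16C$ and sum over $m\ge C_*L-1$. Proposition \ref{curved} follows.

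\section{Straightening method}\label{s5}

We prove Proposition \ref{flat}. The following result is \cite[Theorem A]{DP} for small $|\alpha|$, applied to the line spanned by $(\alpha,-1,1-\alpha)$. For the remaining $\alpha$ it is the nondegenerate theorem of \cite{MTT1}.

\begin{theorem}\label{line}
Let $(p,q,r')$ be a H\"older triple. There is $N$ with the following property. Suppose that $\alpha\ne0$, $|1-\alpha|\simeq1$, and
\[
|\partial_\xi^i\partial_\eta^jm(\xi,\eta)|\le|\alpha|^j|\xi+\alpha\eta|^{-i-j},\qquad i+j\le N.
\]
Then the bilinear multiplier with symbol $m$ maps $L^p\times L^q$ to $L^r$, with a bound independent of $\alpha$ and $m$.
\end{theorem}

\begin{lemma}\label{vector}
Let $\alpha$ be as above and $c\in\R$. Let $K_\la$ be finitely many integrable kernels, supported where $|cs|(1+|\alpha|)\le\frac12$, whose Fourier transforms have Mikhlin norm at most $1$. For arbitrary $f_\la,g_\la,h_\la$,
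\begin{multline*}
\sum_\la\Big|\iint f_\la(x+\phi_c^{-1}(s))g_\la(x+\phi_c^{-1}(\alpha s))h_\la(x)K_\la(s)\,ds\,dx\Big|\\
\lesssim\|(f_\la)\|_{L^p(\ell^2)}\|(g_\la)\|_{L^q(\ell^2)}\|(h_\la)\|_{L^{r'}(\ell^2)}.
\end{multline*}
\end{lemma}

\begin{proof}
First let $c=0$. The symbols are $m_\la(\zeta)$ with $\zeta=\xi+\alpha\eta$, and we allow any $m_\la$ of Mikhlin norm $O(1)$. Absorb the absolute values into $h_\la$, and assume by density that all Fourier supports are compact.

Take a very large $W$ and distinct numbers $N_\la\in10W\mathbb Z$. Let $\psi$ be a bump on $[-2,2]$ equal to $1$ on $[-1,1]$. The symbol
\[
\sum_\la m_\la(\zeta)\,\psi\Big(\frac\zeta{\alpha W}\Big)\psi\Big(\frac{\eta-N_\la}W\Big)
\]
satisfies the hypothesis of Theorem \ref{line} up to a constant. Apply its trilinear form to
\[
\sum\varepsilon_\la e^{-i\alpha N_\la x}f_\la,\qquad\sum\varepsilon'_\la e^{iN_\la x}g_\la,\qquad\sum\varepsilon_\la\varepsilon'_\la e^{-i(1-\alpha)N_\la x}h_\la,
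\]
with independent random signs. The expectation is the desired sum, and H\"older's and Khintchine's inequalities finish this case.

If $c\ne0$, rescale to $c=1$. For $x\in[n,n+1]$, use the coordinate $y=e^{x-n}\in[1,e]$. The three arguments become $y+ys$, $y+\alpha ys$ and $y$, all in a fixed compact subset of $(0,\infty)$. The symbol is now
\[
m_\la(y\zeta)=m_\la(\zeta)+\int_1^e\mathbf 1_{v<y}\,\zeta m_\la'(v\zeta)\,dv.
\]
Absorb $\mathbf 1_{v<y}$ into the third function, apply the first case, and sum over $n$ by H\"older's inequality.
\end{proof}

\emph{Step 1: one curve for each frequency.} Only $\la$ with $R_2\ge\Omega^2R_1$ occur. Let $(\alpha_\la,c_\la)$ attain $\fd(R_2/2)$, and write $H_\la=H_{\alpha_\la,c_\la}$. For $R_1\le R\le e^5R_2/\Omega$ we have $\la\|Y\|_R\ge R/R_1$ and
\begin{equation}\label{close}
\la\|H_\la\|_R+|c_\la|\|P-Q\|_R\lesssim\frac R{R_2},\qquad\|Y-\alpha_\la X\|_R\lesssim\frac{\|Y\|_R}\Omega.
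\end{equation}
The second estimate follows from the first. By \eqref{growth}, also $Y/X=\alpha_\la(1+O(1/\Omega))$ at points of $G$ with $\Omega R_1\le|t|\le R_2/\Omega$.

By Lemma \ref{nonres}(a), we may discard $\la$ unless $C_0^{-1}\le|1-\alpha_\la|\le C_0$. Then, for the same $R$,
\begin{equation}\label{sizes}
\|Y\|_R\lesssim\|X\|_R\simeq\|V\|_R,\qquad|c_\la|\|X\|_R\lesssim D/\Omega.
\end{equation}
By Lemma \ref{nonres}(b), we may replace $f_\la$ by $\tilde f_\la=\Pi_{\mu_\la}f_\la$, where $\mu_\la$ is the power of $2$ logarithmically nearest to $|\alpha_\la|\la$.

The map $\la\mapsto\mu_\la$ has bounded multiplicity. Indeed, \eqref{close} gives $|\alpha_\la|\la\|X\|_{R_1(\la)}=1+O(1/\Omega)$. If $\mu_\la=\mu_{\la'}$, then $R_1(\la)$ and $R_1(\la')$ are therefore within a factor $3$. At the larger of these radii \eqref{close} holds for both frequencies. Hence $|\alpha_\la|\simeq|\alpha_{\la'}|$ and $\la\simeq\la'$. Consequently
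\begin{equation}\label{square}
\|(\tilde f_\la)\|_{L^s(\ell^2)}\lesssim\|f\|_s,\qquad1<s<\infty.
\end{equation}

At negligible cost we now pass from short to long pieces. It remains to bound
\begin{equation}\label{goal}
\sum_\la\ \sum_{\Omega R_1\le t_U\le R_2/\Omega}\int\La_t(\tilde f_\la,g_\la,h_\la)\chi_U(t)\frac{dt}t.
\end{equation}
At every $t_U$ occurring here,
\begin{equation}\label{counts}
k_P\simeq k_X\simeq k_Y\simeq k_V.
\end{equation}
To see this, note that \eqref{ident}, \eqref{close} and \eqref{sizes} give $\ell_Y-\ell_X=\ell_{\Phi_{c_\la}}+c_\la V=O(D/\Omega)$. Next, $\ell_V-\ell_X=(Y/V)(\ell_X-\ell_Y)=O(D/\Omega)$. Finally $\ell_X=\ell_P+\dot\ell_P/\ell_P=k_P(1+O(\epsilon))$.

Say that $(\alpha,c)$ \emph{fits $(\la,U)$ with error $\delta$} if $\alpha\ne0$, $|1-\alpha|\simeq1$, and, for $R=et_U$,
\[
|c|(\|P\|_R+\|Q\|_R)\lesssim D/\Omega,\qquad\la\sup_{|z|\le R}|H_{\alpha,c}|\lesssim\delta\le1.
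\]
In this case, Schwarz's lemma and the first identity in \eqref{ident} give
\[
\la\big|Q-\phi_c^{-1}(\alpha\phi_c(P))\big|\lesssim\delta\qquad\text{on the support of }\chi_U.
\]
By \eqref{shift}, replacing $Q$ with $\phi_c^{-1}(\alpha\phi_c(P))$ produces a term of the kind in Lemma \ref{positive}, with weight $\delta\chi_U$. We call this replacement \emph{straightening}. The pair $(\alpha_\la,c_\la)$ fits with error $t_U/R_2$.

\emph{Step 2: one curve for each cell.} A \emph{cell} is either a gap, or the part of an interval $[e^j,e^{j+1})$ outside the gaps. We consider only cells containing some $t_U$ from \eqref{goal}. For each cell $J$ we find one pair $(\alpha_J,c_J)$ that fits all $(\la,U)$ in \eqref{goal} with $t_U\in J$.

If $J$ is not a gap, take $(\alpha_\la,c_\la)$ for the largest $\la$ occurring in $J$. By \eqref{close} and \eqref{sizes}, it fits with error $1/\Omega$. There are $O(D)$ such cells.

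If $J$ is a gap, let $c_J$ be the mean of $\fc$, and $\alpha_J$ the mean of $\Phi_{c_J}$, over a circle with radius in $J$. These means are real. By \eqref{gap}, they are the same for all radii within a factor $e^2$ of $J$. Given $(\la,U)$, work on $|z|=R=et_U$, where $|F|\simeq\|F\|_R$ for $F=X,Y,V$. Put
\[
w=D\|H_\la\|_{eR}/\|Y\|_R\lesssim D/\Omega^2.
\]
By \eqref{ident}, $|\fc-c_\la|\lesssim w/\|V\|_R$ on the circle, and so $|c_J-c_\la|\|V\|_R\lesssim w$. Hence
\[
\Phi_{c_J}=\Phi_{c_\la}e^{(c_J-c_\la)(Q-P)}=\alpha_\la(1+O(w)),\qquad\alpha_J=\alpha_\la(1+O(w)).
\]
It follows that $|H_{\alpha_J,c_J}|=|X||\Phi_{c_J}-\alpha_J|\lesssim w\|Y\|_R$. By the maximum principle, $(\alpha_J,c_J)$ fits with error $Dt_U/R_2$.

Whether we straighten by frequency or by cell, for each $\la$ the errors sum over the scales to $O(D/\Omega)$. By Lemma \ref{positive}, the cost for any part of \eqref{goal} is $O(1/D)$ at every H\"older triple.

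\emph{Step 3: interpolation.} Let $\delta_J$ be the largest value of $(1+n_P)/k_P$ at the points $t_U\in J$ occurring in \eqref{goal}. Then $1/D\le\delta_J\le2$, and
\begin{equation}\label{cells}
\sum_J\delta_J\lesssim L.
\end{equation}
Indeed, for a gap, \eqref{counts} gives $\delta_J\lesssim(k_P+k_X+k_Y+k_V)^{-1}$, and these denominators are distinct integers at most $4D$. For any other cell, $n_F\gtrsim1$ on $[e^j,e^{j+1}]$ for some $F\in\{P,X,Y,V\}$. So \eqref{counts} gives
\[
\delta_J\lesssim\sum_F\int_{e^j}^{e^{j+1}}\min(1,n_F/k_F)\frac{dR}R,
\]
and Lemma \ref{regular} applies.

Let $\La^{(\nu)}$ be the part of \eqref{goal} from cells with $2^{-\nu}<\delta_J\le2^{1-\nu}$, regarded as a trilinear form in $(f,g,h)$. Here $1\le2^\nu\le2D$. By \eqref{cells} there are $O(2^\nu L)$ such cells. After straightening, the kernels in the variable $s=\phi_c(P(t))$ have Fourier transforms of Mikhlin norm $O(2^{-\nu(1-\theta)})$, by Lemma \ref{mikhlin}. This holds however many of these cells a kernel involves.

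First straighten by cell. Apply Lemma \ref{vector} and \eqref{square} to each cell, and add. At every H\"older triple this gives
\[
\|\La^{(\nu)}\|\lesssim2^\nu L\cdot2^{-\nu(1-\theta)}+D^{-1}\lesssim2^{\theta\nu}L.
\]

Next straighten by frequency, and apply Lemma \ref{vector} to each $\la$ separately, with exponents $(3,3,3)$. By H\"older's inequality and $\ell^2\subset\ell^3$,
\[
\sum_\la\|\tilde f_\la\|_3\|g_\la\|_3\|h_\la\|_3\lesssim\|f\|_3\|g\|_3\|h\|_3.
\]
So at this triple $\|\La^{(\nu)}\|\lesssim2^{-\nu(1-\theta)}+D^{-1}\lesssim2^{-\nu/2}$.

Write $(\frac1p,\frac1q,\frac1{r'})$ as a convex combination of $(\frac13,\frac13,\frac13)$, with weight $\vartheta\in(0,1)$, and the reciprocals of a H\"older triple. The weight depends only on $p,q$, and we choose $\theta=\vartheta/4$. Multilinear interpolation gives $\|\La^{(\nu)}\|\lesssim2^{-\vartheta\nu/4}L$ at $(p,q,r')$. Summing over $\nu$ proves Proposition \ref{flat}, and with it the upper bound in Theorem \ref{main}.

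\section{Lower bounds and the maximal function}\label{s6}

We have $B_{P,P}(f,g)=\mathcal H_P(fg)$. Every $F\in C_c^\infty$ is a product $fg$ of Schwartz functions with $\|f\|_p\|g\|_q\le2\|F\|_r$. For $r>1$, the $L^r$ norm of $\mathcal H_P$ is at least the supremum of its multiplier, which is continuous away from $0$. So \eqref{parissis} gives the lower bound $c\log D$. For $r\le1$, take $P(t)=t$ and $f=g$ a nonzero nonnegative bump. Then $|B_{P,P}(f,g)(x)|\simeq1/|x|$ at infinity, which is not in $L^r$. This completes the proof of Theorem \ref{main}.

To obtain Remark 2, start from one of these polynomials $P_0$, with its constant term removed. Put
\[
P(t)=P_0(t^3),\qquad Q(t)=P(t)+\delta(t+t^m),
\]
where $m$ is the least odd integer greater than $\deg P$. The leading degrees differ, so do the trailing degrees, and $P'-Q'$ has no real root. As $\delta\to0$, dominated convergence gives $B_{P,Q}(f,g)\to\frac13B_{P_0,P_0}(f,g)$ pointwise. Fatou's lemma transfers the lower bounds.

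We turn to Theorem \ref{maximal}. Pointwise,
\[
\mathcal M_{P,Q}(f,g)(x)\lesssim\sup_j\int_{E_j}|f(x-P(t))g(x-Q(t))|\frac{dt}{|t|}.
\]
By monotone convergence it suffices to consider finitely many $j$, so the reductions of Section \ref{s2} are available. The contribution of $G$ is $O(M_sf\,M_{s'}g)$ by \eqref{ptwise}. Let $a_j\le2$ be the measure of $E_j\setminus G$. Dominating the supremum by an $\ell^r$ norm, we see that the remaining part has $L^r$ norm at most
\[
\Big(\sum_ja_j^r\Big)^{1/r}\|f\|_p\|g\|_q\lesssim L^{1/r}\|f\|_p\|g\|_q.
\]

For the lower bound, take a function on $[-1,1]$ with Lipschitz constant $O(4^N)$ that equals $3j$ on $[4^{-j},2\cdot4^{-j}]$ for $1\le j\le N$. By Jackson's theorem it is within $\frac12$ of a polynomial $P$ of degree $O(4^N)$. If $f=g$ is a bump equal to $1$ on $[-1,1]$, then $\mathcal M_{P,P}(f,g)\ge\frac14$ on each interval $[3j-\frac12,3j+\frac12]$. The norm is thus $\gtrsim N^{1/r}$, and we may take $N\simeq L$. Finally, for $r\le1$ the choice $P=Q=t$ gives the Hardy--Littlewood maximal function of $fg$, which is not in $L^r$. Theorem \ref{maximal} is proved.

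\end{document}
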